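\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\argmin}{argmin}

\title{Robust Identification of Linear Systems\\ from a Single Trajectory of Optimal Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a linear time-invariant system with $q$ inputs and an impulse response of length $k$, driven by white Gaussian noise. An adversary who sees the whole experiment overwrites a fraction $\eps$ of the $n$ recorded outputs. For fixed $\eps\in(0,1/2)$, we prove that the system can be identified to within the noise level $\sigma$ if and only if $n\gtrsim k(q+\log k)$. In this range the minimax error under Gaussian noise is of order $\sigma(\sqrt{kq/n}+\eps)$. We also show that a convex estimator works at the same trajectory length: (a) it tolerates every $\eps<0.239\ldots$, which is the limit for designs with independent rows; (b) it does not need the noise level, and the noise may be heavy-tailed, biased and dependent in time; (c) its error is minimax up to logarithmic factors in the contamination term. The proofs rest on a transport argument showing that all vectors in the range of a Gaussian block Toeplitz matrix simultaneously have nearly Gaussian coordinate statistics.
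\end{abstract}

\tableofcontents

\section{Introduction}

System identification is the task of learning a dynamical system from its response to known inputs. Usually only one trajectory is available, and some of the recorded outputs may be grossly wrong because of sensor faults or tampering. Suppose that inputs $u_t\in\R^q$, $t\in\mathbb Z$, are applied and that we record
\begin{equation}\label{eq:model}
y_t=\sum_{l=0}^{k-1}\langle\beta^*_l,u_{t-l}\rangle+\xi_t+\zeta_t+\theta_t,\qquad t=1,\dots,n.
\end{equation}
The unknown $\beta^*=(\beta^*_0,\dots,\beta^*_{k-1})\in\R^{kq}$ is the impulse response, or the vector of Markov parameters. The noise $\xi$ is independent of the inputs, and $\zeta$ stands for unmodeled dynamics. The vector $\theta$ has at most $\eps n$ non-zero entries, whose positions and values are chosen by an adversary. We ask how long the trajectory must be, how large $\eps$ can be, and what accuracy is possible.

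Model \eqref{eq:model} is a linear regression with a block Toeplitz design. For designs with independent Gaussian rows, least absolute deviations corrects a constant fraction of gross errors from a number of observations proportional to the dimension \cite{CT}. The critical fraction is \cite{DMT,KP}
\[
\eps^*:=\Pr\big(|g|>\sqrt{2\log 2}\big)=0.239\ldots,\qquad g\sim N(0,1).
\]
A Toeplitz design is much less random. The output of a narrow-band filter of length $k$ contains only about $n/k$ independent values, so a union bound over all filters requires $n\gtrsim k^2q$. Accordingly, the guarantees for robust identification in \cite{XBC} keep $k$ fixed and tolerate a fraction of adversarial outliers that decreases with $k$, and those in \cite{KL1} need $n\gtrsim k^2q\log(kq)$. We prove the following for white Gaussian inputs, stated here at a fixed confidence level and with $\zeta=0$.
\begin{enumerate}
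\item[(a)] Let the noise be i.i.d. $N(0,\sigma^2)$ and let $\eps$ be bounded away from $1/2$. If $n\gtrsim k(q+\log k)$, the minimax error is of order
\[
\sigma\Big(\sqrt{kq/n}+\eps\Big).
\]
If $n/(k(q+\log k))\to0$ and $\eps>0$ is fixed, no estimator has error $O(\sigma)$.
\item[(b)] Let the noise be any sequence independent of the inputs, and let $\sigma$ be a fixed upper quantile of $|\xi_1|,\dots,|\xi_n|$. If $n\gtrsim k(q+\log k)$ and $\eps$ stays below $\eps^*$ by a fixed margin, a second-order cone program that does not use $\sigma$ satisfies
\[
\|\wh\beta-\beta^*\|_2\lesssim\sigma\Big(\sqrt{k(q+\eps\log k)/n}+\eps\sqrt{\log(e/\eps)}\Big).
\]
No estimator that minimizes a symmetric norm of the residuals tolerates $\eps>\eps^*$.
\item[(c)] If the corrupted times are independent of the inputs, $\eps^*$ can be replaced by $1/2$ in the upper bound of (b). For sub-Gaussian inputs, such as random binary sequences, that bound holds for all $\eps$ below a constant independent of $k$, $q$ and $n$.
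\end{enumerate}

\subsection{Structure of the paper.}
Section \ref{sec:main} defines the estimator, states the upper and lower bounds, and describes the properties of Toeplitz designs behind them. Section \ref{sec:disc} relates the results to earlier work. Appendix \ref{app:tech} contains the probabilistic lemmas, and Appendix \ref{app:main} derives the theorems from them.

\subsection{Notation.}
The letters $C,c$ denote positive constants that may change from line to line. They are absolute unless stated otherwise. Throughout, $\delta\in(0,1/2]$, $g$ is a standard normal variable, and $\Sp$ is the unit sphere of $\R^{kq}$. For a vector $x$ and an index set $I$, the vector $x_I$ agrees with $x$ on $I$ and vanishes elsewhere. We write $|x|_{(i)}$ for the $i$-th largest absolute value of a coordinate and set
\[
\|x\|_{[m]}:=\max_{|I|\le m}\|x_I\|_2 .
\]
For $s>0$, let $\psi_s(x)$ be $x/s$ clipped to $[-1,1]$, and let $\psi_0=\sign$. These functions act on vectors coordinatewise. A norm is \emph{symmetric} if it is invariant under permutations and sign changes of the coordinates. Finally, $\bar\zeta:=\|\zeta\|_2/\sqrt n$.

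\section{Main results.}\label{sec:main}

Define the $n\times kq$ matrix $X$ by $(Xv)_t=\sum_{l=0}^{k-1}\langle v_l,u_{t-l}\rangle$, so that $y=X\beta^*+\xi+\zeta+\theta$. For $\tau\in(0,1)$, consider any solution of
\begin{equation}\label{eq:est}
(\wh\beta,\wh\theta)\in\argmin_{\beta\in\R^{kq},\ \vartheta\in\R^n}\Big\{\tau\sqrt n\,\|y-X\beta-\vartheta\|_2+\|\vartheta\|_1\Big\}.
\end{equation}
This is Huber regression with a concomitant scale. It is also the square-root Lasso \cite{BCW} applied to the outlier vector, as in \cite{MNW}. Eliminating $\vartheta$ shows that $\wh\beta$ minimizes $N_\tau(y-X\beta)$, where $N_\tau$ is the symmetric norm
\begin{equation}\label{eq:dual}
N_\tau(r)=\max\big\{\langle z,r\rangle:\ \|z\|_\infty\le1,\ \|z\|_2\le\tau\sqrt n\big\}.
\end{equation}
The first assumption below is always in force. The other two describe the inputs.

\begin{assumption}\label{as:noise}
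The vector $\xi$ is independent of the inputs. The vector $\theta$ is supported on a set $O$ with $|O|\le o$, where $o=\eps n$ is a deterministic integer. The objects $O$, $\theta$ and $\zeta$ may depend on the inputs, on $\xi$ and on $\beta^*$ in any way.
\end{assumption}
\begin{assumption}\label{as:gauss}
The inputs $u_t$ are i.i.d. $N(0,I_q)$.
\end{assumption}
\begin{assumption}\label{as:subg}
All coordinates of all the $u_t$ are independent, with mean $0$, variance $1$ and sub-Gaussian norm at most $K_0$.
\end{assumption}

\begin{remark}
Model \eqref{eq:model} covers stable partially observed state-space systems run in open loop. The filtered process noise and the measurement noise form $\xi$. The tail $\sum_{l\ge k}\langle\beta_l^*,u_{t-l}\rangle$ of the impulse response forms $\zeta_t$, and then $\E\bar\zeta^2=\sum_{l\ge k}\|\beta_l^*\|_2^2$. The Euclidean error of the impulse response is the $H_2$ error of the transfer function. Several outputs can be treated one at a time.
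\end{remark}

\subsection{Upper error bounds.}
Both theorems in this section hold under the condition
\begin{equation}\label{eq:n}
n\ge C_0\,k\big(q+\log(k/\delta)\big).
\end{equation}

\begin{theorem}\label{thm:convex}
Consider one of the following settings.
\begin{enumerate}
\item[(i)] Assumption \ref{as:gauss} holds, $0\le\eps_0<\eps^*$, $\kappa=(\eps^*-\eps_0)/100$ and $\tau^2=1-10\kappa$.
\item[(ii)] Assumption \ref{as:gauss} holds, the pair $(O,\xi)$ is independent of the inputs, $0\le\eps_0<1/2$, $\kappa=(1/2-\eps_0)/100$ and $\tau^2=1-10\kappa$.
\item[(iii)] Assumption \ref{as:subg} holds, and $\eps_0,\kappa,\tau$ are suitable positive constants depending only on $K_0$.
\end{enumerate}
Let $\sigma=|\xi|_{(\lfloor\kappa n\rfloor+1)}$. There are $C_0,C_1$, depending only on $\eps_0$ in (i) and (ii) and only on $K_0$ in (iii), such that the following holds. If $\eps\le\eps_0$ and \eqref{eq:n} is satisfied, then with probability at least $1-\delta$ every solution of \eqref{eq:est} obeys
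\begin{equation}\label{eq:rate}
\|\wh\beta-\beta^*\|_2\le C_1\sigma\left(\sqrt{\frac{k\big(q+\eps\log k+\log(1/\delta)\big)}{n}}+\eps\sqrt{\log(e/\eps)}\right)+C_1\bar\zeta .
\end{equation}
\end{theorem}

In particular, recovery is exact when $\xi=\zeta=0$. No moment of the noise is required, and we always have $\sigma\le\|\xi\|_1/(\kappa n)$. The term $\eps\log k$ can be deleted from \eqref{eq:rate} if $q\ge\log k$. It can also be deleted if $nq\ge k\log^2k$, because $\sqrt{\eps k\log k/n}\le\eps+k\log k/n$.

If computation is disregarded, the logarithms in the error can be removed and $\eps$ can approach $1/2$.

\begin{theorem}\label{thm:minimax}
Let Assumption \ref{as:gauss} hold, $\xi\sim N(0,\sigma^2I_n)$, $\zeta=0$ and $\eps\le\eps_0<1/2$. There are $C_0,C_1$ depending only on $\eps_0$, and an estimator $\wt\beta$ that may use $\sigma,\eps,\eps_0,\delta$, such that under \eqref{eq:n}, with probability at least $1-\delta$,
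\[
\|\wt\beta-\beta^*\|_2\le C_1\sigma\left(\sqrt{\frac{kq+\log(1/\delta)}{n}}+\eps\right).
\]
\end{theorem}

\subsection{Lower error bounds.}
Let Assumption \ref{as:gauss} hold, $\xi\sim N(0,\sigma^2I_n)$ and $\zeta=0$. Define
\[
\mathcal R(x)=\inf_{\wt\beta}\ \sup_{\beta^*,\,\theta}\ \Pr\big(\|\wt\beta-\beta^*\|_2\ge x\big).
\]
The infimum runs over all estimators based on $(X,y)$. The supremum runs over deterministic $\beta^*\in\R^{kq}$ and over all adversaries allowed by Assumption \ref{as:noise}, including randomized ones.

\begin{theorem}\label{thm:lower}
For all $n,k,q$ and $\eps$, we have $\mathcal R\big(c\sigma(\sqrt{kq/n}+\eps)\big)\ge1/3$. Moreover, for every $A\ge1$ there is $c_A>0$, depending only on $A$, such that
\[
n\le c_A\,k(q+\log k)\quad\Longrightarrow\quad\mathcal R(A\sigma\eps)\ge1/3 .
\]
\end{theorem}

Thus the rate in Theorem \ref{thm:minimax} is optimal. For fixed $\eps>0$ and $\delta$, so is condition \eqref{eq:n}, including its logarithm. The threshold $\eps^*$ is sharp for a whole class of convex methods, by the argument of \cite{DMT}.

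\begin{proposition}\label{prop:threshold}
Let Assumption \ref{as:gauss} hold, let $\xi=\zeta=0$, and fix $\eps_1\in(\eps^*,1)$. With probability tending to one as $n\to\infty$, uniformly in $k$ and $q$, the following is true for every symmetric norm $N$ and every $A>0$. There is $\theta$ with at most $\eps_1n$ non-zero entries for which all minimizers of $N(y-X\beta)$ are at distance at least $A$ from $\beta^*$.
\end{proposition}

\subsection{Main ideas of the proofs.}
An adversary succeeds if some filter output $Xv$ is concentrated on a few times. The next theorem excludes this for all $v$ at once.

\begin{theorem}\label{thm:design}
\begin{enumerate}
\item[(a)] Let Assumption \ref{as:subg} hold, $n\ge k$ and $1\le m\le n$. With probability at least $1-\delta$,
\[
\sup_{v\in\Sp}\|Xv\|_{[m]}\le CK_0\Big(\sqrt{m\log(en/m)}+\sqrt{k(q+\log(k/\delta))}\Big).
\]
\item[(b)] Let Assumption \ref{as:gauss} hold, let $\eta\in(0,1/2]$, and let $\phi_1,\dots,\phi_n$ be deterministic $1$-Lipschitz functions. If $n\ge C\eta^{-5}k(q+\log(k/\delta))$, then with probability at least $1-\delta$,
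\[
\sup_{v\in\Sp}\Big|\frac1n\sum_{t=1}^n\big(\phi_t((Xv)_t)-\E\phi_t(g)\big)\Big|\le\eta .
\]
\item[(c)] Let Assumption \ref{as:subg} hold. There are $p_0\in(0,1)$ and $C_0$, depending only on $K_0$, such that under \eqref{eq:n}, with probability at least $1-\delta$, every $v\in\Sp$ satisfies $\#\{t:|(Xv)_t|\ge1/2\}\ge p_0n$.
\end{enumerate}
\end{theorem}

The proof has three steps.
\begin{itemize}
\item We cut time into blocks whose length is a multiple of $k$. Away from the block boundaries, $Xv$ is a sum of independent Gaussian vectors, one for each frequency, weighted by the frequency response of $v$.
\item We let $v$ be the worst filter in a net, so that it depends on the inputs. We reveal its frequencies one by one \emph{in order of decreasing weight}. Naming a frequency and its coefficient conveys $O(q+\log k)$ nats, and this bounds how far the corresponding Gaussian vector is from a fresh one. The squared weights sum to one. Hence the cost $q+\log k$ is paid once, and not once per frequency.
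\item Replacing each vector by a fresh one gives a martingale whose variances are chosen adaptively but add up to one. Every coordinate of its terminal value is therefore exactly standard normal.
\end{itemize}

The rest of the analysis is deterministic. As in \cite{MNW}, we count the largest coordinates of the noise as outliers. As in \cite{DT,MNW}, we first prove a crude bound and then refine it using the optimality conditions.

\begin{theorem}\label{thm:det}
Let $\kappa,\tau\in(0,1)$, $\tau_1\in[0,1]$, $M\ge1$ and $\sigma\ge0$. Let $I\supseteq O$ be a set such that $|\xi_t|\le\sigma$ for $t\notin I$ and
\begin{equation}\label{eq:P0}
|I|\le(\tau^2-\kappa)n,\qquad |I|+\tau_1^2(n-|I|)\le\tau^2n .
\end{equation}
Suppose that every $v\in\Sp$ satisfies
\begin{align}
\tau_1\|(Xv)_{I^c}\|_1-\|(Xv)_I\|_1&\ge\kappa n,\label{eq:P1}\\
\#\{t:|(Xv)_t|\ge\kappa\}&\ge(\tau^2+5\kappa)n,\label{eq:P2}\\
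\|Xv\|_2&\le M\sqrt n.\label{eq:P3}
\end{align}
Then every solution of \eqref{eq:est} satisfies $\|\wh\beta-\beta^*\|_2\le C(\kappa,M)(\sigma R+\bar\zeta)$, where
\[
R=\frac{|O|}n+\frac1n\sup_{s\ge0}\|X^\top\psi_s(\xi)\|_2+\frac2n\sup_{v\in\Sp}\|(Xv)_O\|_1 .
\]
\end{theorem}

\section{Discussion and comparison to existing results.}\label{sec:disc}

Without outliers, Oymak and Ozay \cite{OO} showed that least squares learns the Markov parameters from one trajectory of nearly linear length. For a single input, the design is well conditioned once $n\gtrsim k\log k$ \cite{DMR}; see \cite{Lee} for several inputs. Theorem \ref{thm:convex} shows that a constant fraction of adversarial outliers requires no more data than this, up to a constant factor.

The problem with output outliers was studied by Xu, Bai and Cho \cite{XBC} for $q=1$, fixed $k$ and $n\to\infty$, with Gaussian and binary inputs. Their guarantee against adversarial errors covers a fraction that depends on $k$, and in the Gaussian case their argument needs it to be below $1/(2k-1)$. Theorem \ref{thm:convex}(i) and (iii) remove the dependence on $k$, and (i) gives the exact threshold.

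Kim and Lavaei \cite{KL1} consider attacks on the state at random times. Each attack corrupts a window of outputs, and fewer than half of the outputs lie in such windows. Their bound requires $n\gtrsim k^2q\log(kq)$. When the attack times are independent of the inputs, this is setting (ii) of Theorem \ref{thm:convex}, with the remote past of the state placed in $\zeta$. For a fixed margin below $1/2$ we therefore reduce the requirement to $k(q+\log k)$, although our dependence on the margin is worse. The later work \cite{KL2} allows a constant rate of state attacks under structural conditions on the system, again with a trajectory length at least quadratic in $k$; we do not treat that model. Other formulations of robust identification appear in \cite{KM,RT}.

Two results on structured matrices are close to Theorem \ref{thm:design}. Zhang, Gan, Ling and Sun \cite{ZGLS} use a restricted isometry property to recover $s$-sparse vectors in $\R^N$ from $O(s\log^2s\log^2N)$ corrupted partial circulant measurements. That route loses several logarithms and does not identify the threshold. Cherapanamjeri and Nelson \cite{CN} prove an analogue of Theorem \ref{thm:design}(b) for stacked randomized Hadamard transforms on $\R^d$, with a number of blocks of order $\log^5d$ and a better dependence on $\eta$. Our coupling needs a single logarithm, which Theorem \ref{thm:lower} shows to be necessary. The coupling combines Talagrand's transport inequality \cite{Tal} with sequential coupling in the manner of Marton \cite{Mar} and with the control of selection bias by information \cite{RZ}.

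The estimator in Theorem \ref{thm:minimax} uses a smoothed regression depth \cite{RH,Gao} for small $\eps$, and the idea of least median of squares \cite{Rou} otherwise. The lower bound of order $\sigma\eps$ adapts the usual total variation argument \cite{CGR}. It uses the adversary's freedom to choose the corrupted times. When these are random, faster rates are possible for independent designs \cite{DGKPX}.

Two computational questions remain. We do not know whether the logarithms in \eqref{eq:rate} can be removed in polynomial time. We also do not know how much of the range $\eps^*\le\eps<1/2$ an efficient estimator can cover under \eqref{eq:n}.

\appendix

\section{Technical results.}\label{app:tech}

We use Hoeffding's inequality, the bounded differences inequality, Gaussian concentration and the contraction principle in their standard forms \cite{BLM}, together with three further facts.
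\begin{enumerate}
\item[(F1)] \cite{Tal} Let $\gamma$ be the standard Gaussian measure on $\R^d$ and let $\nu\ll\gamma$. The Knothe--Rosenblatt map $T_\nu$ sends $\nu$ to $\gamma$ and satisfies $\int\|T_\nu(h)-h\|_2^2\,d\nu(h)\le2\,\mathrm{KL}(\nu\|\gamma)$. It is built from the successive conditional distribution functions of $\nu$, so it can be chosen measurably in $\nu$.
\item[(F2)] \cite[Section 8.6]{Ver} Let $U\in\R^d$ have independent centered coordinates with sub-Gaussian norms at most $K_0$, let $G\sim N(0,I_d)$, and let $H\subset\R^d$ be bounded. With probability at least $1-\delta$,
\[
\sup_{h\in H}|\langle h,U\rangle|\le CK_0\Big(\E\sup_{h\in H}|\langle h,G\rangle|+\sqrt{\log(1/\delta)}\,\sup_{h\in H}\|h\|_2\Big).
\]
\item[(F3)] \cite[Theorem 4.6.1]{Ver} Let a $B\times d$ matrix have independent, centered, isotropic rows with sub-Gaussian norms at most $K_0$. With probability at least $1-\delta$, its smallest singular value is at least $\sqrt B-CK_0^2(\sqrt d+\sqrt{\log(1/\delta)})$.
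\end{enumerate}
When we intersect a bounded number of events, we replace $\delta$ by a constant multiple of it without comment. This affects only the constants.

\paragraph{The block model.}
Fix an even integer $L=2K\ge k$, a number of blocks $B\ge1$ and an offset $t_0\in\mathbb Z$. Put $N=BL$ and $\omega_j=\pi(2j-1)/L$. Position $t\in\{1,\dots,L\}$ of block $b\in\{1,\dots,B\}$ is the time $[b,t]:=t_0+(b-1)L+t$. The vectors
\[
\sqrt{2/L}\,(\cos\omega_jt)_{t\le L},\qquad\sqrt{2/L}\,(\sin\omega_jt)_{t\le L},\qquad j=1,\dots,K,
\]
form an orthonormal basis of $\R^L$. Hence
\begin{equation}\label{eq:fourier}
u_{[b,t]}=\sqrt{2/L}\,\re\sum_{j=1}^Kz_{b,j}e^{\ii\omega_jt},\qquad z_{b,j}:=\sqrt{2/L}\sum_{t=1}^Lu_{[b,t]}e^{-\ii\omega_jt}\in\mathbb C^q .
\end{equation}
Let $Z_j\in\mathbb C^{B\times q}$ have rows $z_{b,j}^\top$. The map from the inputs in the blocks to $(Z_1,\dots,Z_K)$ is a real linear isometry. Under Assumption \ref{as:gauss}, the $Z_j$ are therefore independent with law $\gamma$, the standard Gaussian measure on $\mathbb C^{B\times q}\cong\R^{2Bq}$.

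For $\alpha\in\mathbb C^q$ and $a=(a_1,\dots,a_K)\in(\mathbb C^q)^K$, define vectors in $\R^N$ by
\[
\Phi_{j,\alpha}(Z)_{b,t}=\re\big((Z\alpha)_b\,e^{\ii\omega_jt}\big),\qquad Y(a)=\sum_{j=1}^K\Phi_{j,a_j}(Z_j).
\]
The real linear maps $\Phi_{j,\alpha}$ have the following properties:
\begin{equation}\label{eq:Phi}
\begin{gathered}
\|\Phi_{j,\alpha}(Z)\|_2^2=K\|Z\alpha\|_2^2;\qquad\text{ranges with different $j$ are orthogonal;}\\
\text{if $Z\sim\gamma$, every coordinate of $\Phi_{j,\alpha}(Z)$ has law $N(0,\|\alpha\|_2^2)$.}
\end{gathered}
\end{equation}
In particular, for $\|a\|_2=1$ the linear map from the inputs to $Y(a)$ has norm at most $\sqrt K$.

For $v\in\R^{kq}$, put $a_j(v)=\sqrt{2/L}\sum_{l<k}v_le^{-\ii\omega_jl}$. Parseval's identity gives $\|a(v)\|_2=\|v\|_2$, and \eqref{eq:fourier} gives
\begin{equation}\label{eq:regular}
(Xv)_{[b,t]}=Y(a(v))_{b,t}\qquad\text{whenever }k\le t\le L\text{ and }1\le[b,t]\le n .
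\end{equation}
We call these times and positions \emph{regular}.

We also need a net. Let $\eta\in(0,1/2]$, and let $\mathcal D$ be an $\eta/2$-net of the unit sphere of $\mathbb C^q$ with $|\mathcal D|\le(5/\eta)^{2q}$. With $M_0=\lceil4K/\eta^2\rceil$, put
\[
\mathcal A=\big\{\sqrt{m/M_0}\,d:\ m\in\{0,\dots,M_0\},\ d\in\mathcal D\big\},\qquad\mathcal N_\eta=\{a\in\mathcal A^K:\|a\|_2=1\}.
\]
Given a unit vector $a$, round the numbers $M_0\|a_j\|_2^2$ up or down to integers $m_j$ with sum $M_0$. Then $\sum_j(\|a_j\|_2-\sqrt{m_j/M_0})^2\le K/M_0\le\eta^2/4$. Rounding the directions costs at most another $\eta/2$. So $\mathcal N_\eta$ is an $\eta$-net of the unit sphere of $(\mathbb C^q)^K$.

\begin{lemma}\label{lem:coupling}
Let Assumption \ref{as:gauss} hold, and let $\wh a\in\mathcal N_\eta$ be any measurable function of $Z_1,\dots,Z_K$. There is a random vector $\wt Y\in\R^N$, each coordinate of which is standard normal, such that
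\[
\E\|Y(\wh a)-\wt Y\|_2^2\le L\big(1+\log(K^2|\mathcal A|)\big)\le CL\big(\log L+q\log(1/\eta)\big).
\]
\end{lemma}

\begin{proof}
Let $\pi$ be the permutation that arranges the norms $\|\wh a_j\|_2$ in non-increasing order, with ties broken by index. For $l=1,\dots,K$, set
\[
\Lambda_l=(\pi_l,\wh a_{\pi_l}),\qquad H_l=Z_{\pi_l},\qquad w_l=\|\wh a_{\pi_l}\|_2^2 .
\]
Then $w_1\ge\dots\ge w_K\ge0$ and $\sum_lw_l=1$. Let $\mathcal G_l$ be generated by $\Lambda_1,H_1,\dots,\Lambda_{l-1},H_{l-1},\Lambda_l$.

\emph{Step 1: conditional densities.} Fix a possible value $\lambda$ of $(\Lambda_1,\dots,\Lambda_l)$. Its frequencies $j_1,\dots,j_l$ are distinct. Define
\[
P_\lambda(h_1,\dots,h_l)=\Pr\big((\Lambda_1,\dots,\Lambda_l)=\lambda\mid Z_{j_1}=h_1,\dots,Z_{j_l}=h_l\big),\qquad Q_\lambda=\int P_\lambda\,d\gamma(h_l).
\]
With respect to counting measure times copies of $\gamma$, these are the joint densities of $(\Lambda_{\le l},H_{\le l})$ and of $(\Lambda_{\le l},H_{<l})$. Let $P_l,Q_l$ be their values at the realized variables, and let $P_0=1$. Almost surely $P_l,Q_l\in(0,1]$.

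The conditional law $\nu_l$ of $H_l$ given $\mathcal G_l$ has a density with respect to $\gamma$, and the value of this density at $H_l$ is $P_l/Q_l$. Likewise, $p_l:=Q_l/P_{l-1}$ is the conditional probability of the realized value of $\Lambda_l$ given $(\Lambda_{<l},H_{<l})$. Since $\Lambda_l$ takes at most $K|\mathcal A|$ values, $\E(1/p_l)\le K|\mathcal A|$.

\emph{Step 2: weighted entropy.} For every $l$, almost surely,
\begin{equation}\label{eq:telescope}
\sum_{i\le l}\log\frac{P_i}{Q_i}=\log P_l+\sum_{i\le l}\log\frac1{p_i}\le\sum_{i\le l}\log\frac1{p_i}.
\end{equation}
Each $\log(P_i/Q_i)$ is integrable. Its negative part is integrable because $\E(Q_i/P_i)\le1$, and its positive part is then integrable by \eqref{eq:telescope}. Multiply \eqref{eq:telescope} by $w_l-w_{l+1}\ge0$, with $w_{K+1}=0$, and sum over $l$. Using $\log x\le x$, we obtain
\[
\sum_lw_l\log\frac{P_l}{Q_l}\le\sum_lw_l\log\frac1{p_l}\le\log(K^2|\mathcal A|)+\sum_l\frac1{K^2|\mathcal A|\,p_l}.
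\]
The weight $w_l$ is $\mathcal G_l$-measurable, so taking expectations gives
\begin{equation}\label{eq:KL}
\E\sum_lw_l\,\mathrm{KL}(\nu_l\|\gamma)\le\log(K^2|\mathcal A|)+1 .
\end{equation}

\emph{Step 3: transport.} With the maps of (F1), put $\wt H_l=T_{\nu_l}(H_l)$ and $\wt Y=\sum_l\Phi_{\Lambda_l}(\wt H_l)$. Since $Y(\wh a)=\sum_l\Phi_{\Lambda_l}(H_l)$, the first line of \eqref{eq:Phi} yields
\[
\E\|Y(\wh a)-\wt Y\|_2^2\le K\,\E\sum_lw_l\|H_l-\wt H_l\|_F^2\le2K\,\E\sum_lw_l\,\mathrm{KL}(\nu_l\|\gamma).
\]
Together with \eqref{eq:KL}, this is the claimed bound.

Finally, fix a coordinate and let $\chi_l$ be that coordinate of $\Phi_{\Lambda_l}(\wt H_l)$. The variables $\chi_1,\dots,\chi_{l-1}$ and $w_1,\dots,w_l$ are $\mathcal G_l$-measurable. Given $\mathcal G_l$, the variable $\chi_l$ has law $N(0,w_l)$. Conditioning successively on $\mathcal G_K,\dots,\mathcal G_1$ gives
\[
\E\exp\Big(\ii x\sum_l\chi_l+\frac{x^2}2\sum_lw_l\Big)=1,\qquad x\in\R .
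\]
Because $\sum_lw_l=1$, it follows that $\sum_l\chi_l\sim N(0,1)$.
\end{proof}

\begin{lemma}\label{lem:top}
Let Assumption \ref{as:subg} hold and let $1\le m\le N$. With probability at least $1-\delta$,
\[
\sup_{\|a\|_2=1}\|Y(a)\|_{[m]}\le CK_0\Big(\sqrt{m\log(eN/m)}+\sqrt{L(q+\log(L/\delta))}\Big).
\]
\end{lemma}

\begin{proof}
The left side is a supremum of linear forms in the inputs, each of norm at most $\sqrt K$. By (F2) it suffices to bound its expectation for Gaussian inputs. Since $a\mapsto\|Y(a)\|_{[m]}$ is a seminorm, the supremum is at most twice the maximum over $\mathcal N_{1/2}$. Applying Lemma \ref{lem:coupling} to a maximizer $\wh a$ gives
\[
\E\|Y(\wh a)\|_{[m]}\le\E\|\wt Y\|_{[m]}+C\sqrt{L(q+\log L)} .
\]
As in \cite{MNW}, the order statistics of $\wt Y$ are controlled by its marginals alone. Jensen's inequality, used twice, gives
\[
\exp\Big(\frac{\E\|\wt Y\|_{[m]}^2}{4m}\Big)\le\frac1m\sum_{i=1}^N\E e^{\wt Y_i^2/4}=\frac{\sqrt2N}m .\qedhere
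\]
\end{proof}

\begin{lemma}\label{lem:mult}
Let Assumption \ref{as:subg} hold. With probability at least $1-\delta$,
\[
\sup_{s\ge0}\|X^\top\psi_s(\xi)\|_2\le CK_0\sqrt{nk(q+\log(1/\delta))} .
\]
\end{lemma}

\begin{proof}
Condition on $\xi$ and list the times as $t_1,\dots,t_n$ in order of non-increasing $|\xi_t|$. Let $X_t$ be the $t$-th row of $X$, and put $V_l=\sum_{i\le l}\sign(\xi_{t_i})X_{t_i}$. Since $\psi_s(x)=\sign(x)\int_0^1\mathbf 1\{|x|>s\lambda\}\,d\lambda$, the vector $X^\top\psi_s(\xi)$ is a convex combination of $V_0,\dots,V_n$. So it suffices to bound $\max_l\|V_l\|_2$.

For $v\in\Sp$, the map from the inputs to $Xv$ has norm at most $\sum_l\|v_l\|_2\le\sqrt k$. Hence $\max_l\|V_l\|_2$ is a supremum of linear forms of norm at most $\sqrt{nk}$. By (F2) it remains to bound its mean for Gaussian inputs. Each column of $X$ then has i.i.d. standard normal entries, so $\E\|V_l-V_{l'}\|_2^4\le3(kq|l-l'|)^2$. Every set $\{1,\dots,l\}$ is a disjoint union of dyadic intervals of distinct lengths, and there are at most $n2^{-i}$ dyadic intervals of length $2^i$. Therefore
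\[
\E\max_l\|V_l\|_2\le\sum_{i\ge0:\,2^i\le n}\big(3n2^{-i}\big)^{1/4}\sqrt{kq2^i}\le C\sqrt{nkq}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:smin}
Let Assumption \ref{as:gauss} hold. For every $\lambda\in(0,1)$ there is $c_\lambda>0$ such that $n\le c_\lambda k(q+\log k)$ implies $\Pr\big(\min_{v\in\Sp}\|Xv\|_2\le\lambda\sqrt n\big)\ge3/4$.
\end{lemma}

\begin{proof}
If $n<kq$, then $X$ has a non-trivial kernel. Otherwise, taking $c_\lambda\le1/2$, we have $k\le n\le2c_\lambda k\log k$. In particular $k$ is as large as we wish when $c_\lambda$ is small. We use only the first input, so we may assume $q=1$. Since $X$ is real, it is enough to find a complex unit vector $v$ with $\|Xv\|_2\le\lambda\sqrt n$.

Take one block with $L=2n$ and $t_0=1-k$, so that all times $1,\dots,n$ are regular. Write $z_j=z_{1,j}$. Let $b=\lambda^2/30$ and $J=\lceil L/(kb)\rceil$, so that $2J+1\le7n/(kb)$. The set $\{1,\dots,K\}$ contains $\lfloor kb/7\rfloor$ disjoint groups of $2J+1$ consecutive indices. Call a group \emph{quiet} if $|z_j|^2\le b$ throughout it. The groups are quiet independently, each with probability $p=(1-e^{-b/2})^{2J+1}$. For small $c_\lambda$,
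\[
1/2\ge p\ge(b/4)^{7n/(kb)}\ge k^{-1/2},\qquad p\lfloor kb/7\rfloor\ge3 .
\]
Thus a quiet group exists with probability at least $1-e^{-3}>0.95$. Condition on the index of the first quiet group, and let $j_0$ be its center. Under this conditioning, $\E|z_j|^2\le2/(1-p)\le4$ for all $j$.

Let $v_l=k^{-1/2}e^{\ii\omega_{j_0}l}$, and put $z_{L+1-j}=\bar z_j$ for $j\le K$. By \eqref{eq:fourier} and Parseval's identity,
\[
\|Xv\|_2^2\le\frac12\sum_{j=1}^L|z_j|^2F_j,\qquad F_j=\Big|\sum_{l<k}v_le^{-\ii\omega_jl}\Big|^2,\qquad\sum_{j=1}^LF_j=L .
\]
If $j$ is at cyclic distance $d\ge1$ from $j_0$, then $F_j\le1/(k\sin^2(\pi d/L))\le L^2/(4kd^2)$. So the $F_j$ with $d>J$ sum to at most $L^2/(2kJ)\le bL/2$. The conditional mean of $\|Xv\|_2^2$ is therefore at most $(bL+2bL)/2=3bn$. By Markov's inequality, $\|Xv\|_2^2\le30bn=\lambda^2n$ with conditional probability at least $0.9$. Since $0.9\cdot0.95>3/4$, the lemma follows.
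\end{proof}

\section{Proofs of the main results.}\label{app:main}

\subsection{Proof of Theorem \ref{thm:lower} and Proposition \ref{prop:threshold}.}

\emph{The parametric term.} Let $d=kq$, take $\theta=0$, and give $\beta^*$ the prior $N(0,\sigma^2I_d/n)$. The posterior is Gaussian with covariance $\sigma^2(nI_d+X^\top X)^{-1}$. With probability at least $3/4$ we have $\operatorname{tr}X^\top X\le4nd$. On this event, at least $d/2$ eigenvalues of the posterior covariance are at least $\sigma^2/(9n)$. By Anderson's inequality, any estimator then has error at least $c\sigma\sqrt{d/n}$ with posterior probability at least $1/2$. Hence $\mathcal R(c\sigma\sqrt{d/n})\ge3/8$.

\emph{The contamination term.} We may assume $o\ge1$. We claim that for $\lambda>0$,
\begin{equation}\label{eq:claim}
\Pr\Big(\min_{v\in\Sp}\|Xv\|_2\le\lambda\sqrt n\Big)\ge\frac34\quad\Longrightarrow\quad\mathcal R(x)\ge\frac13,\qquad x:=\frac{\sigma\eps}{20\lambda}.
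\end{equation}
On the event in \eqref{eq:claim}, let $h=h(X)$ be $2x$ times a measurably chosen minimizer $v$. Off this event let $h=0$. In both cases $\|Xh\|_1\le\sigma o/10$.

Given $X$, couple each $\xi_t$ maximally with a variable $\xi'_t\sim N((Xh)_t,\sigma^2)$, independently over $t$. The expected number of times with $\xi_t'\ne\xi_t$ is at most $\|Xh\|_1/(2\sigma)\le o/20$. The adversary sets $\theta=\xi'-\xi$ if this vector has at most $o$ non-zero entries, and $\theta=0$ otherwise. The second case has probability at most $1/20$.

Fix an estimator $\wt\beta$ and define
\begin{align*}
f_1(X,b)&=\Pr\big(\|\wt\beta(X,Xb+\xi)-b\|_2<x\mid X\big),\\
f_2(X,b)&=\Pr\big(\|\wt\beta(X,Xb+\xi)-(b-h)\|_2<x\mid X\big).
\end{align*}
When $\|h\|_2=2x$ we have $f_1+f_2\le1$. Give $\beta^*$ the prior $N(0,\rho^2I_d)$, independently of everything else. Without corruption, the error is below $x$ with probability $\E f_1(X,\beta^*)$. Against the adversary above, this probability is at most $\E f_2(X,\beta^*+h)+1/20$. Since $\|h\|_2\le2x$, the laws of $(X,\beta^*)$ and $(X,\beta^*+h)$ are within $x/\rho$ in total variation. So the two failure probabilities sum to at least $3/4-1/20-x/\rho$. Letting $\rho\to\infty$ gives $2\mathcal R(x)\ge0.7$, which proves \eqref{eq:claim}.

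Markov's inequality for one column of $X$ shows that the premise of \eqref{eq:claim} always holds with $\lambda=2$. With the parametric term, this proves the first assertion of Theorem \ref{thm:lower}. The second follows from Lemma \ref{lem:smin} with $\lambda=1/(20A)$. \qed

\medskip
\emph{Proof of Proposition \ref{prop:threshold}.} Put $x_0=\sqrt{2\log2}$. Then
\begin{equation}\label{eq:x0}
\E|g|\mathbf 1\{|g|>x_0\}=e^{-x_0^2/2}\,\E|g|=\tfrac12\E|g| .
\end{equation}
The first column $x=Xe_1$ has i.i.d. standard normal entries. Let $O$ index its $\lfloor\eps_1n\rfloor$ largest entries in absolute value. By \eqref{eq:x0} and the law of large numbers, $\|x_O\|_1>\|x_{O^c}\|_1$ with probability tending to one. In that case, for every $m$, the sum of the $m$ largest absolute entries is almost surely strictly larger for $x_O$ than for $x_{O^c}$. Ky Fan's dominance theorem then gives $N(x_{O^c})<N(x_O)$ for every symmetric norm $N$.

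With $\theta=x_O$, the residual is $x_O$ at $\beta^*$ and $-x_{O^c}$ at $\beta^*+e_1$. So $\beta^*$ is at positive distance from the closed set of minimizers. Scaling $\theta$ scales this distance by the same factor. \qed

\subsection{Proof of Theorem \ref{thm:design}.}

(a) Take $L=2k$ and $B=\lceil(n+k)/L\rceil$, so that $n\le N\le4n$. Every time in $\{1,\dots,n\}$ is regular for at least one of the offsets $t_0=0$ and $t_0=-k$. By \eqref{eq:regular}, $\|Xv\|_{[m]}$ is at most the sum of the two corresponding values of $\|Y(a(v))\|_{[m]}$. Lemma \ref{lem:top} bounds both.

\medskip
(b) We may assume $\phi_t(0)=0$. It suffices to prove the one-sided bound with $C\eta$ in place of $\eta$, since we can rescale $\eta$ and replace $\phi_t$ by $-\phi_t$. Take $L=2k\lceil\eta^{-2}\rceil$, $B=\lfloor n/L\rfloor$ and $t_0=0$. For a small absolute constant $c$, the assumption on $n$ ensures
\begin{equation}\label{eq:Lsmall}
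L\big(\log L+q\log(1/\eta)+\log(1/\delta)\big)\le c\eta^2n .
\end{equation}
Define
\[
F(a)=\sum_{b=1}^B\sum_{t=k}^L\big(\phi_{[b,t]}(Y(a)_{b,t})-\E\phi_{[b,t]}(g)\big).
\]
Let $\wh a$ maximize $F$ over $\mathcal N_\eta$, and let $\wt Y$ be given by Lemma \ref{lem:coupling}. The same sum with $\wt Y$ in place of $Y(a)$ has mean zero. Hence, by \eqref{eq:Lsmall},
\[
\E\max_{\mathcal N_\eta}F\le\E\|Y(\wh a)-\wt Y\|_1\le\sqrt n\,\big(\E\|Y(\wh a)-\wt Y\|_2^2\big)^{1/2}\le\eta n .
\]
The maximum is a $\sqrt{nK}$-Lipschitz function of the inputs. By Gaussian concentration and \eqref{eq:Lsmall}, it is at most $2\eta n$ with probability at least $1-\delta$.

By Lemma \ref{lem:top} with $m=N$ and part (a) with $m=n$, we may also assume that $\|Y(a)\|_2\le C\sqrt n\|a\|_2$ for all $a$ and that $\|Xv\|_2\le C\sqrt n$ for all $v\in\Sp$. The first bound gives $|F(a)-F(a')|\le Cn\|a-a'\|_2$, so $F\le C\eta n$ on the whole unit sphere. The set $J$ of non-regular times has $|J|\le Bk+L\le\eta^2n$. By the second bound, these times contribute at most $C\sqrt{|J|n}+|J|\le C\eta n$ to the sum in the theorem. By \eqref{eq:regular}, the regular times contribute $F(a(v))$. This proves (b).

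\medskip
(c) Let $p\in(0,1/2)$ be a small constant depending on $K_0$. Take $L=2k\lceil1/p\rceil$, $B=\lfloor n/L\rfloor$, $t_0=0$ and $m=\lceil pN\rceil$. For large $C_0$ we have $N\ge n/2$.

The real $B\times2q$ matrix $W_j=[\re Z_j,\ \im Z_j]$ has independent, centered, isotropic rows with sub-Gaussian norms at most $CK_0$. By (F3), \eqref{eq:n} and a union bound over $j\le K$, with probability at least $1-\delta$ all the $W_j$ have smallest singular value at least $\sqrt{B/2}$. Both $\re(Z_j\alpha)$ and $\im(Z_j\alpha)$ have the form $W_jx$ with $\|x\|_2=\|\alpha\|_2$. So \eqref{eq:Phi} gives $\|Y(a)\|_2^2\ge KB=N/2$ for every unit $a$.

Choose first $p$ small and then $C_0$ large. Lemma \ref{lem:top} then gives $\|Y(a)\|_{[m]}^2\le N/16$ for every unit $a$, with probability at least $1-\delta$. It follows that at least $m$ coordinates of $Y(a)$ have absolute value at least $1/2$, since otherwise $\|Y(a)\|_2^2\le N/16+N/4$. At most $Bk\le pN/2$ positions are not regular. By \eqref{eq:regular}, the claim holds with $p_0=p/4$. \qed

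\subsection{Proof of Theorem \ref{thm:det}.}

Write $\Delta=\wh\beta-\beta^*$, $D=\|\Delta\|_2$, $e=\xi+\zeta+\theta$ and $\wh r=e-X\Delta$. In this proof, $C$ may depend on $\kappa$ and $M$.

\emph{Step 1: a crude bound.} Let $z=\sign(e)$ on $I$ and $z=-\tau_1\sign(X\Delta)$ on $I^c$. By \eqref{eq:P0}, this vector is feasible in \eqref{eq:dual}. Optimality of $\wh\beta$ and \eqref{eq:P1} give
\[
\|e\|_1\ge N_\tau(e)\ge N_\tau(\wh r)\ge\langle z,\wh r\rangle\ge\|e_I\|_1-\|e_{I^c}\|_1+\kappa nD .
\]
Since $\|e_{I^c}\|_1\le n(\sigma+\bar\zeta)$, we obtain
\begin{equation}\label{eq:crude}
D\le2(\sigma+\bar\zeta)/\kappa .
\end{equation}
This proves the theorem if $R\ge\kappa$. There is also nothing to prove if $D\le2\bar\zeta/\kappa^2$. From now on we assume $R<\kappa$ and $\bar\zeta<\kappa^2D/2$. In particular $|O|\le\kappa n$ and $D>0$.

\emph{Step 2: optimality conditions.} There is a maximizer $\wh z$ in \eqref{eq:dual} for $r=\wh r$ such that $X^\top\wh z=0$. Let $\wh s\ge0$ be a Lagrange multiplier for the constraint $\|z\|_2^2/2\le\tau^2n/2$. There are two cases.
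\begin{itemize}
\item If $\wh s>0$, then $\wh z=\psi_{\wh s}(\wh r)$ and $\|\wh z\|_2^2=\tau^2n$.
\item If $\wh s=0$, then $\wh z_t=\sign(\wh r_t)$ whenever $\wh r_t\ne0$.
\end{itemize}
In the first case $\tau^2n\le|I|+\|\wh r_{I^c}\|_1/\wh s$. By \eqref{eq:P0} and \eqref{eq:P3}, this gives $\wh s\le(\sigma+\bar\zeta+MD)/\kappa$. So in both cases, by \eqref{eq:crude},
\begin{equation}\label{eq:T}
T:=\max(D,\wh s)\le C(\sigma+\bar\zeta).
\end{equation}

\emph{Step 3: curvature.} Put $w=X\Delta-\zeta$ and $d=\psi_{\wh s}(\xi)-\wh z$. For $t\notin O$ we have $\xi_t=\wh r_t+w_t$. Monotonicity of $\psi_{\wh s}$ gives $d_tw_t\ge0$, and its Lipschitz property gives $|d_t|\le\min(2,|w_t|/\wh s)$. Here and below, ratios with denominator $\wh s=0$ are read as $+\infty$. Since $\|w\|_2\le2M\sqrt nD$,
\begin{equation}\label{eq:d}
\|d_{O^c}\|_2\le2M\sqrt n\,D/T .
\end{equation}

Let $m$ be the number of times with $|\wh z_t|>1-\kappa$. Then $(1-2\kappa)m\le\tau^2n$, so $m\le(\tau^2+2\kappa)n$. At most $\kappa n$ times have $|\zeta_t|>\kappa D/2$, and at most $\kappa n$ lie in $O$. By \eqref{eq:P2}, there remain at least $\kappa n$ times $t\notin O$ with $|\wh z_t|\le1-\kappa$ and $|w_t|\ge\kappa D/2$. At such a time $\wh r_t=\wh s\,\wh z_t$, so
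\[
|d_t|\ge\min(\kappa,|w_t|/\wh s)\ge\kappa D/(2T).
\]
Therefore $\sum_{t\notin O}d_tw_t\ge\kappa^3nD^2/(4T)$.

\emph{Step 4: conclusion.} Using $X^\top\wh z=0$, $\|d\|_\infty\le2$ and \eqref{eq:d},
\[
\sum_{t\notin O}d_tw_t=\langle X^\top\psi_{\wh s}(\xi),\Delta\rangle-\langle d_O,X\Delta\rangle-\langle d_{O^c},\zeta\rangle\le nRD+2MnD\bar\zeta/T .
\]
Comparing with Step 3 gives $\kappa^3D/4\le RT+2M\bar\zeta$. The theorem follows from \eqref{eq:T} and $R<1$. \qed

\subsection{Proof of Theorems \ref{thm:convex} and \ref{thm:minimax}.}

We first record a consequence of Theorem \ref{thm:design}(b). For $\kappa\in(0,1/2)$, apply it with $\phi_t(x)=(2\kappa-|x|)_+$ and $\eta=\kappa^2$. We have $\E\phi_t(g)\le2\kappa^2$, and $\phi_t\ge\kappa$ on $[-\kappa,\kappa]$. So for Gaussian inputs, under \eqref{eq:n} with $C_0=C_0(\kappa)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:smallball}
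\#\{t:|(Xv)_t|<\kappa\}\le3\kappa n\qquad\text{for all }v\in\Sp .
\end{equation}
Also, Theorem \ref{thm:design}(a) with $m=n$ gives \eqref{eq:P3} with $M=CK_0$, with probability at least $1-\delta$.

\medskip
\emph{Proof of Theorem \ref{thm:convex}.} Let $I=O\cup\{t:|\xi_t|>\sigma\}$, so that $|I|\le(\eps_0+\kappa)n$. We have $\|(Xv)_O\|_1\le\sqrt o\,\|Xv\|_{[o]}$. Hence Theorem \ref{thm:design}(a) and Lemma \ref{lem:mult} give, with probability at least $1-\delta$,
\[
R\le CK_0\left(\sqrt{\frac{k(q+\eps\log k+\log(1/\delta))}n}+\eps\sqrt{\log(e/\eps)}\right).
\]
By Theorem \ref{thm:det}, it remains to verify \eqref{eq:P0}--\eqref{eq:P2}. For $x=Xv$, the left side of \eqref{eq:P1} is at least $G(x):=\tau_1\|x\|_1-2\|x_I\|_1$.

In settings (i) and (ii), take $\tau_1=1-20\kappa$. Since $|I|\le n/2$ and $\kappa\le1/200$, condition \eqref{eq:P0} holds. Condition \eqref{eq:P2} follows from \eqref{eq:smallball}.

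In setting (i), $|I|\le(\eps^*-99\kappa)n$. The function $\phi(x)=\tau_1|x|-2(|x|-x_0)_+$ is $2$-Lipschitz. By \eqref{eq:x0}, $\E\phi(g)=2x_0\eps^*-20\kappa\E|g|$. Apply Theorem \ref{thm:design}(b) to $\phi/2$ with $\eta=\kappa$. With probability at least $1-\delta$, for all $v\in\Sp$,
\[
G(Xv)\ge\sum_t\phi((Xv)_t)-2x_0|I|\ge(198x_0-20-2)\kappa n\ge\kappa n .
\]

In setting (ii), $|I|\le(1/2-99\kappa)n$, and $I$ is independent of the inputs. Condition on $I$. Apply Theorem \ref{thm:design}(b) with $\eta=\kappa$ to $\phi_t(x)=(\tau_1/2-\mathbf 1\{t\in I\})|x|$. With probability at least $1-\delta$, for all $v\in\Sp$,
\[
G(Xv)\ge(\tau_1n-2|I|)\,\E|g|-2\kappa n\ge(178\,\E|g|-2)\kappa n\ge\kappa n .
\]

In setting (iii), take $p_0$ from Theorem \ref{thm:design}(c), and let $\tau^2=p_0/2$, $\tau_1=\tau/2$ and $\eps_0=\kappa$. Then $|I|\le2\kappa n$. Theorem \ref{thm:design}(c) and \eqref{eq:P3} give $G(Xv)\ge(\tau_1p_0/2-2M\sqrt{2\kappa})n$. So \eqref{eq:P0}--\eqref{eq:P2} all hold once $\kappa$ is small enough in terms of $K_0$. \qed

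\medskip
\emph{Proof of Theorem \ref{thm:minimax}.} Rescale so that $\sigma=1$, and let $\kappa=(1-2\eps_0)/100$. Choose $b$ with $\Pr(|g|\ge b)=\kappa/2$. With probability at least $1-\delta$, the bounds \eqref{eq:smallball} and \eqref{eq:P3} hold. By Hoeffding's inequality, we may also assume that at least $0.6n$ times have $|\xi_t|\le1$ and that at most $\kappa n$ have $|\xi_t|\ge b$.

\emph{Case $\eps>\kappa/32$.} Let $\wt\beta$ be any vector for which at most $(\eps_0+\kappa)n$ residuals have absolute value at least $b$, and let $\wt\beta=0$ if there is none. The vector $\beta^*$ has this property. Hence $|(X(\wt\beta-\beta^*))_t|\le2b$ for at least $(1-2\eps_0-2\kappa)n>3\kappa n$ times. By \eqref{eq:smallball}, $\|\wt\beta-\beta^*\|_2\le2b/\kappa\le C_1\eps$.

\emph{Case $\eps\le\kappa/32$.} Let $r=C\sqrt{(kq+\log(1/\delta))/n}$ with a large absolute constant $C$. For large $C_0$ we have $r\le\kappa/32$. Define
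\[
S(\beta)=\sup_{v\in\Sp}\frac1n\sum_{t=1}^n\psi_2\big(y_t-(X\beta)_t\big)\,\psi_1\big((Xv)_t\big),
\]
and let $\wt\beta$ minimize $S$ to within $r$. Let $S_0$ be the same function computed from the uncorrupted outputs $X\beta^*+\xi$. Then $|S-S_0|\le2\eps$.

Given $X$ and the values $|\xi_t|$, the signs of the $\xi_t$ are independent and uniform. The contraction principle and \eqref{eq:P3} bound the conditional mean of $S_0(\beta^*)$ by $\|X\|_F/n\le M\sqrt{kq/n}$. The bounded differences inequality then gives $S_0(\beta^*)\le r$ with conditional probability at least $1-\delta$. Consequently,
\[
S_0(\wt\beta)+S_0(\beta^*)\le3r+4\eps<\kappa/4 .
\]

Suppose that $D=\|\wt\beta-\beta^*\|_2>0$, and put $v=(\beta^*-\wt\beta)/D$ and $x=Xv$. Using $v$ in $S_0(\wt\beta)$ and $-v$ in $S_0(\beta^*)$, we get
\[
S_0(\wt\beta)+S_0(\beta^*)\ge\frac1n\sum_t\big(\psi_2(\xi_t+Dx_t)-\psi_2(\xi_t)\big)\psi_1(x_t).
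\]
Every summand is non-negative. At least $n/2$ times have $|\xi_t|\le1$ and $|x_t|\ge\kappa$, and each of them contributes at least $\frac\kappa2\min(1,\kappa D)$. Thus
\[
\frac\kappa4\min(1,\kappa D)\le3r+4\eps<\frac\kappa4,
\]
which gives $D\le4(3r+4\eps)/\kappa^2$. \qed

\end{document}
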